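\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\res}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A sharp cube-root bound for permutation binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $x^m+ax^{-n}$ permutes $\F_q^*$, where $m,n>0$ and
$a\in\F_q^*$, then $q<(m+n)^3$.  This holds over every finite field,
whereas Weil's bound yields only the exponent $4$.  Conversely, we show
that the exponent $3$ cannot be lowered.  The inequality is a special case
of a lower bound on the positive relations between the two exponents of an
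arbitrary permutation binomial, and that bound has the correct order of
magnitude in every characteristic.
\end{abstract}

\maketitle


\section{Introduction}

The question of which binomials $x^m+ax^n$ permute a finite field $\F_q$
goes back to Hermite~\cite{H} and Mathieu~\cite{M}.  The best known examples
are Mathieu's additive binomials $x^{p^i}+ax$, where $p$ is the
characteristic, and their compositions with permutation monomials.  We call
these \emph{Mathieu binomials}.  Work of Niederreiter and Robinson~\cite{NR},
as sharpened by Turnwald~\cite{T}, shows that nothing else occurs in small
degree:

\begin{thm}
\label{NR}
Let $m>n>0$ and $a\in\F_q^*$, where $m/n$ is not a power of $p$.  If
$q>(m-2)^4+4m-4$, then $x^m+ax^n$ does not permute\/ $\F_q$.
\end{thm}

The fourth power comes from Weil's bound.  The pairs of distinct points at
which the binomial takes equal values lie on a curve whose genus can have
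order $m^2$, and Weil's bound gives no points until $q$ exceeds the square
of the genus.

Over prime fields much more is known.  Following Wan~\cite{W} and
Turnwald~\cite{T}, Masuda and Zieve~\cite{MZ} proved:

\begin{thm}
\label{MZ}
Let $m>n>0$ and $a\in\F_p^*$, and put $g:=\gcd(m-n,p-1)$.  If $x^m+ax^n$
permutes\/ $\F_p$, then $p-1\le g(g+1)$.
\end{thm}

Ayad, Belghaba and Kihel~\cite{ABK} later replaced $g(g+1)$ by $g(g-1)$.
Masuda and Zieve pointed out that Theorem~\ref{MZ} produces points on curves
beyond the range of Weil's bound, and that the improvements of this kind
known to them were confined to prime fields.  They asked which curves admit
such improvements.

Recent work on extension fields treats special values of
$g:=\gcd(m-n,q-1)$.  Fan~\cite{F} and Ni, Pang, Yu and Yuan~\cite{NPYY}
classified the permutation binomials $x^n(x^{Q-1}+a)$ over extensions of
$\F_Q$.  Tang and Fan did the same for $x^n(x^{2(Q-1)}+a)$ in~\cite{TF1}, and
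showed in~\cite{TF2} that each $g$ occurs in only finitely many
characteristics.  Our main result places no restriction on $g$ or on the
field.  We allow negative exponents, and view a binomial as a function on
$\F_q^*$.  When the exponents are positive, permuting $\F_q^*$ is the same as
permuting $\F_q$.

\begin{thm}
\label{intro1}
Suppose $x^m+ax^n$ permutes\/ $\F_q^*$, where $m,n\in\Z$ and $a\in\F_q^*$, and
put $g:=\gcd(m-n,q-1)$.  If $u,v>0$ satisfy $mu+nv\equiv 0\pmod{q-1}$, then
\[
q-1\le g\cdot\max(u,v)\cdot(u+v-1).
\]
\end{thm}

Exponents of opposite signs satisfy an obvious relation of this type.  For
them we obtain an analogue of Theorem~\ref{NR} with a cube in place of the
fourth power:

\begin{thm}
\label{intro2}
If $x^m+ax^{-n}$ permutes\/ $\F_q^*$, where $m,n>0$ and $a\in\F_q^*$, then
\[
q-1\le \gcd(m+n,q-1)\cdot\max(m,n)\cdot(m+n-1).
\]
In particular, $q<(m+n)^3$.
\end{thm}

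In geometric terms, this gives nontrivial rational points on a family of
curves whose genus can be as large as roughly $q^{2/3}/2$; see
Corollary~\ref{curve}.  The field may be a square, and its characteristic may
be small.

In view of Theorem~\ref{MZ}, one might expect the true exponent in
Theorem~\ref{intro2} to be $2$.  In fact it is $3$:

\begin{thm}
\label{intro3}
Let $p$ be any prime, let $Q=p^s$ with $s\equiv 5\pmod 6$, and put $q:=Q^3$.
There are a permutation binomial $x^m+ax^n$ of\/ $\F_q$ and integers $u,v>0$
such that $mu+nv\equiv 0\pmod{q-1}$ and
\[
u+v=\gcd(m-n,q-1)=(p^2+p+1)(Q-1).
\]
This binomial is not a Mathieu binomial.  Moreover, if $p=2$ then
$x^{3Q-6}+ax^{1-4Q}$ permutes\/ $\F_q^*$ for some $a\in\F_q^*$.
\end{thm}

Thus Theorem~\ref{intro1} is sharp in each characteristic up to a constant
factor, and there are infinitely many examples in Theorem~\ref{intro2} with
$q>(m+n)^3/343$.  Also, Theorem~\ref{MZ} fails by a power of $q$ over
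extension fields of every characteristic, even after the Mathieu binomials are
discarded.

The binomials behind Theorem~\ref{intro3} are known.  For $p=2$ they are among
the almost perfect nonlinear permutations of Budaghyan, Carlet and
Leander~\cite{BCL}.  For odd $p$, binomials of the same shape were studied as
planar functions by Zha, Kyureghyan and Wang~\cite{ZKW}; those do not permute
the field, and we multiply them by a power of the norm.  What we add is the
observation that their exponents satisfy a positive relation essentially as
short as Theorem~\ref{intro1} permits.

These results fall short of the two main problems raised in~\cite{MZ}.  We do
not prove the conjecture that $g>p/(2\log p)$ over prime fields.  Nor do we
lower the exponent in Theorem~\ref{NR} itself, in which both exponents are
small and positive.  We determine the optimal exponent only when the signs are
opposite.

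Throughout, $q=p^e$ with $p$ prime.  Theorems~\ref{intro1} and~\ref{intro2} are
proved in Section~\ref{sec non}, and Theorem~\ref{intro3} in
Section~\ref{sec exist}.  The last section contains a heuristic for the cases
left open.


\section{Nonexistence results}
\label{sec non}

For integers $h\ge 0$ and $t\ge 1$, write $\res{h}_t$ for the least nonnegative
residue of $h$ modulo $p^t$.  We prove Theorem~\ref{intro1} in a more precise
form.

\begin{thm}
\label{gen}
Let $m,n,a,g,u,v$ be as in Theorem~\ref{intro1}, and let $\delta$ be the number
of integers $t\ge1$ for which $\res{u}_t+\res{v}_t>p^t$.  Then
\[
q-1\le g\cdot\max(u,v)\cdot p^{\delta}.
\]
\end{thm}

The prime-field arguments of~\cite{MZ,T,W} find a power of the binomial which
has exactly one term of degree divisible by $q-1$.  Over an extension field,
the coefficient of that term is usually zero.  We therefore work in
characteristic zero, and compare the valuation of that term with the
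valuations of the $g-1$ other terms which then appear.  The tool for this is
Stickelberger's theorem.  Its use for exponential sums of binomials is
standard; see for instance~\cite{KLLS}.

Let $\omega\colon\F_q^*\to\overline{\Q}_p^{\,*}$ be the Teichm\"uller character,
let $\psi$ be the canonical additive character of $\F_q$ with values in
$\overline{\Q}_p$, and put
\[
G(h):=\sum_{x\in\F_q^*}\omega(x)^{-h}\psi(x).
\]
Write $\sigma(h)$ for the sum of the base-$p$ digits of $h$, and normalize the
valuation by $\ord_p(p)=1$.  Stickelberger's theorem
\cite[Thm.~11.2.1]{BEW} gives:

\begin{lemma}
\label{stick}
If $0<h<q-1$, then $\ord_p G(h)=\sigma(h)/(p-1)$.
\end{lemma}

We say that the addition $h+h'$ \emph{carries at level $t$} if
$\res{h}_t+\res{h'}_t\ge p^t$.  If $\kappa(h,h')$ denotes the number of such
levels $t\ge 1$, then
\begin{equation}
\label{carry}
\sigma(h+h')=\sigma(h)+\sigma(h')-(p-1)\kappa(h,h').
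\end{equation}
The permutation property forces a large number of carries:

\begin{lemma}
\label{many}
Let $m,n,a,g,u,v$ be as in Theorem~\ref{intro1}, put $r:=(q-1)/g$, and suppose
that $u,v<r$.  Then there is an integer $i$ with $0<i<g$ such that
\[
\kappa(u,ir)+\kappa(v,(g-i)r)\ge e.
\]
\end{lemma}

\begin{proof}
Put $f(x):=x^m+ax^n$.  If $g=1$ then $x^{m-n}=-a$ has a solution in $\F_q^*$,
at which $f$ vanishes.  Hence $g\ge2$, and so $0<u+v<2r\le q-1$.

Since $f$ permutes $\F_q^*$, we have $\sum_{x\in\F_q^*}\psi(\lambda f(x))=-1$ for
every $\lambda\in\F_q^*$.  The character $\omega^{u+v}$ is nontrivial, so
\[
\sum_{\lambda,x\in\F_q^*}\omega(\lambda)^{-u-v}\,
\psi(\lambda x^m)\,\psi(\lambda ax^n)=0.
\]
Expand both values of $\psi$ by the inversion formula
\[
\psi(y)=\frac1{q-1}\sum_{h=0}^{q-2}G(h)\,\omega(y)^h\qquad(y\in\F_q^*),
\]
and carry out the sums over $\lambda$ and $x$.  The result is
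$\sum G(h)G(h')\omega(a)^{h'}=0$, where $(h,h')$ runs over the solutions of
\[
h+h'\equiv u+v,\qquad mh+nh'\equiv 0\pmod{q-1}.
\]
The first congruence says that $(h,h')\equiv(u+z,v-z)$ for some $z$.  The second
then says that $(m-n)z\equiv0\pmod{q-1}$, or equivalently $r\mid z$.  After
dividing by $\omega(a)^v$, we obtain
\[
G(u)G(v)+\sum_{i=1}^{g-1}G(u+ir)\,G(v+(g-i)r)\,\omega(a)^{-ir}=0.
\]
Every argument of $G$ here lies strictly between $0$ and $q-1$.  The first term
cannot have smaller valuation than all of the others, so Lemma~\ref{stick}
yields an $i$ with $0<i<g$ and
\[
\sigma(u+ir)+\sigma(v+(g-i)r)\le\sigma(u)+\sigma(v).
\]
The numbers $ir$ and $(g-i)r$ add up to $p^e-1$, so their digits are
complementary and $\sigma(ir)+\sigma((g-i)r)=e(p-1)$.  The result now follows
from~\eqref{carry}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
Put $r:=(q-1)/g$.  There is nothing to prove if $\max(u,v)\ge r$, so assume
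that $u,v<r$.  Let $i$ be as in Lemma~\ref{many}, and put $A:=ir$ and
$B:=(g-i)r$.  Both $u+A$ and $v+B$ are less than $q$, so these additions can
carry only at levels $t<e$.

Suppose $u+A$ carries at level $t$.  Then $l:=p^t-\res{A}_t$ satisfies
$1\le l\le u$, and $p^t$ divides $A+l$.  Therefore $p^t$ divides
\[
g(A+l)-iq=gl-i.
\]
Since $0<gl-i<gu$, it follows that $p^t<gu$.  The same argument, with $g-i$ in
place of $i$, shows that $p^t<gv$ whenever $v+B$ carries at level $t$.  Thus, if
$T\ge 0$ is the largest integer with $p^T<g\max(u,v)$, then there are at most $T$
levels at which one or both of the additions carry.

Now suppose both additions carry at level $t$.  From $A+B=q-1$ we get
$\res{A}_t+\res{B}_t=p^t-1$, whence
\[
\res{u}_t+\res{v}_t\ge 2p^t-(p^t-1)>p^t.
\]
So there are at most $\delta$ levels at which both additions carry.

The total number of carries is therefore at most $T+\delta$.  By
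Lemma~\ref{many} it is at least $e$, so
$q\le p^{T+\delta}<g\max(u,v)p^\delta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{intro1} and~\ref{intro2}]
Each $t$ counted by $\delta$ satisfies $p^t\le u+v-1$.  Hence
$p^\delta\le u+v-1$, which also holds when $\delta=0$.  This proves
Theorem~\ref{intro1}.  For Theorem~\ref{intro2}, apply Theorem~\ref{intro1} to
the exponents $m$ and $-n$, with $(u,v)=(n,m)$.  Writing $d:=m+n\ge2$, we get in
particular $q\le d(d-1)^2+1<d^3$.
\end{proof}

We record two further consequences.  The first is a quadratic bound with the
same shape as the prime-field bound of Wan~\cite{W}.

\begin{cor}
\label{quad}
Suppose $x^m+ax^{-n}$ permutes\/ $\F_q^*$, where $m,n>0$ and $a\in\F_q^*$.  If
either $\min(m,n)=1$ or $m+n\le p$, then
\[
q-1\le\gcd(m+n,q-1)\cdot\max(m,n).
\]
\end{cor}

\begin{proof}
In both cases $\res{m}_t+\res{n}_t\le p^t$ for every $t\ge1$, so $\delta=0$ in
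Theorem~\ref{gen}.
\end{proof}

Equality holds in Corollary~\ref{quad} for $x+5x^{-2}$, which permutes
$\F_7^*$.

\begin{cor}
\label{curve}
Let $m,n>0$ be coprime with $p\nmid mn$, and suppose $d:=m+n$ divides $q-1$.
For $a\in\F_q^*$, the curve
\[
x^d\,y^n\,\frac{y^m-1}{y-1}=a\,\frac{y^n-1}{y-1}
\]
is absolutely irreducible of genus $(d-1)(d-2)/2$.  If $q\ge d^3$, then it has an
$\F_q$-rational point with $xy(y-1)\ne0$.
\end{cor}

\begin{proof}
The function $(y^n-1)/(y^n(y^m-1))$ has $n-1$ simple zeros and $m-1$ simple
poles at roots of unity, a pole of order $n$ at $0$, and a zero of order $m$ at
$\infty$.  All of these orders are coprime to $d$.  So the curve is a tame cyclic
cover of the $y$-line of degree $d$, totally ramified over $d$ points and
unramified elsewhere, and the Riemann--Hurwitz formula gives its genus.

If $q\ge d^3$, then $f(x):=x^m+ax^{-n}$ does not permute $\F_q^*$.  Hence either
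$f$ is not injective on $\F_q^*$, or it has a zero $x\in\F_q^*$.  In the latter
case $f(yx)=0$ for every $d$-th root of unity $y$.  Either way there are
$x,y\in\F_q^*$ with $y\ne1$ and $f(yx)-f(x)=0$.  Multiplying this equation by
$x^ny^n/(y-1)$ shows that $(x,y)$ lies on the curve.
\end{proof}

For comparison, Weil's lower bound for this curve is $q+1-(d-1)(d-2)\sqrt q$,
which is negative until $q$ is about $d^4$.

\begin{remark}
The factor $p^\delta$ cannot be omitted from Theorem~\ref{gen}.  For instance,
$x^{10}+3x$ permutes $\F_{343}$, as noted in~\cite{MZ}.  Here $g=9$, and the
relation $(u,v)=(34,2)$ has $g\max(u,v)=306<342$.  In accordance with the theorem,
$\res{34}_1+\res{2}_1=8>7$.
\end{remark}


\section{Existence results}
\label{sec exist}

In this section we prove Theorem~\ref{intro3}.  Let $Q=p^s$ with
$s\equiv5\pmod6$, and put
\[
q:=Q^3,\qquad R:=Q^2+Q+1,\qquad \ell:=p^2+p+1.
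\]
Since $p^3\equiv1\pmod\ell$ and $s\equiv2\pmod3$, we have $Q\equiv p^2\pmod\ell$.
Consequently
\begin{equation}
\label{cong}
R\equiv Q+p+1\equiv pQ-1\equiv0\pmod\ell.
\end{equation}
Fix a generator $c$ of $\F_q^*$, and put
\[
F(x):=x^{p+1}-c^{Q-1}x^{Q^2+pQ}.
\]
This is the binomial taken from~\cite{BCL,ZKW}.  We give a direct proof, valid in
all characteristics, of the one property that we need.  Note that
$F(\lambda x)=\lambda^{p+1}F(x)$ for $\lambda\in\F_Q$.

\begin{lemma}
\label{proj}
The polynomial $F$ has no zero in\/ $\F_q^*$, and it induces a permutation of\/
$\F_q^*/\F_Q^*$.
\end{lemma}

\begin{proof}
Define $\chi(y):=y^{(q-1)/\ell}$ for $y\in\F_q^*$.  This homomorphism is trivial on
$\ell$-th powers, and it is trivial on $\F_Q^*$ because $\ell\mid R$.  Its value at
$c$ has order $\ell$.

Pick $x\in\F_q^*$, and put $z:=F(x)$.  Then
\[
z=x^{p+1}\bigl(1-(cx^{Q+p+1})^{Q-1}\bigr).
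\]
By~\eqref{cong} we have $\chi(cx^{Q+p+1})=\chi(c)\ne1$, so $cx^{Q+p+1}\notin\F_Q$
and hence $z\ne0$.

It remains to recover $x\F_Q^*$ from $z\F_Q^*$.  For $y\in\F_q$, write
$y_i:=y^{Q^i}$ with $i$ taken modulo $3$, and let $\Tr$ be the trace from $\F_q$ to
$\F_Q$.  In this notation $z_0=x_0^{p+1}-(c_1/c_0)x_1^px_2$, so
\begin{align*}
c_0z_0x_1&=\alpha-\alpha^Q, &&\text{where }\alpha:=c_0x_0^{p+1}x_1,\\
z_0x_2^p/c_1&=\beta^Q-\beta, &&\text{where }\beta:=x_1^px_2^{p+1}/c_0.
\end{align*}
Both of these elements have trace zero.  Raising the first to the power $pQ^2$ and
the second to the power $Q$, we find that
\[
\Tr\bigl(c_2^pz_2^p\cdot x^p\bigr)=0\qquad\text{and}\qquad
\Tr\bigl((z_1/c_2)\cdot x^p\bigr)=0.
\]
The ratio of $c_2^pz_2^p$ to $z_1/c_2$ is $c_2^{p+1}z_1^{pQ-1}$.  By~\eqref{cong},
its image under $\chi$ is $\chi(c)^{Q^2(p+1)}$, which is not $1$ because $Q(p+1)$ is
coprime to $\ell$.  Thus $c_2^pz_2^p$ and $z_1/c_2$ span a two-dimensional
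$\F_Q$-subspace of $\F_q$, and this subspace depends only on $z\F_Q^*$.  The trace
form is nondegenerate, so the orthogonal complement of this subspace is the line
$x^p\F_Q$.  Hence $z\F_Q^*$ determines $x^p\F_Q^*$, and therefore it determines
$x\F_Q^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro3}]
First we choose $b\ge0$ so that $3b+p+1$ is coprime to $Q-1$.  If $3\nmid(Q-1)$,
we can solve $3b+p+1\equiv1\pmod{Q-1}$.  If $3\mid(Q-1)$, then $p\equiv1\pmod3$
because $s$ is odd, and we can solve $3b+p+1\equiv-1\pmod{Q-1}$.

Now put $f(x):=x^{bR}F(x)$.  Thus $f(x)=x^m+ax^n$, where
\[
m:=bR+p+1,\qquad n:=bR+Q^2+pQ,\qquad a:=-c^{Q-1}.
\]
Since $x^R\in\F_Q^*$ for $x\in\F_q^*$, Lemma~\ref{proj} shows that $f$ permutes the
cosets of $\F_Q^*$ in $\F_q^*$.  It is injective on each coset, because
$f(\lambda x)=\lambda^{3b+p+1}f(x)$ for $\lambda\in\F_Q^*$.  As $f(0)=0$, it
permutes $\F_q$.

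We have $n-m=(Q-1)(Q+p+1)$ and $R\equiv\ell\pmod{Q+p+1}$.  Together
with~\eqref{cong}, this gives $\gcd(m-n,q-1)=\ell(Q-1)$.  For a Mathieu binomial,
the corresponding gcd has the form $p^h-1$.  But $\ell(Q-1)$ exceeds $p-1$ and is
congruent to $-1-p$ modulo $p^2$, so $f$ is not a Mathieu binomial.

Next put
\[
u:=p^2Q-1,\qquad v:=(p+1)(Q-p).
\]
These are positive, and $u+v=\ell(Q-1)$.  Since $(Q^2+pQ)(Q-p)=q-p^2Q$, we get
\[
mu+nv=bR(u+v)+(p+1)(q-1)=(b\ell+p+1)(q-1).
\]

Finally, suppose $p=2$.  Then $Q\equiv2\pmod3$, so we may take $b=0$, and $F$
itself permutes $\F_q$.  Also $Q\equiv4\pmod7$, so $\gcd(Q-2,q-1)=\gcd(Q-2,7)=1$.
Hence $F(x^{Q-2})$ permutes $\F_q^*$, and on $\F_q^*$ this function equals
$x^{3Q-6}+c^{Q-1}x^{1-4Q}$.
\end{proof}

\begin{remark}
The smallest example of the last type is $x^{90}+c^{31}x^{-127}$, which permutes
$\F_{32768}^*$.
\end{remark}


\section{Heuristic}

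Nothing in this section is claimed as a theorem.

Theorem~\ref{intro1} says little about a binomial with two small positive
exponents, since every positive relation then has $\max(u,v)\ge(q-1)/(m+n)$.  The
finer Theorem~\ref{gen} still applies.  It excludes any binomial which has a
relation with $0<u,v<r:=(q-1)/g$ such that the addition $u+v$ never carries.

Fix $p$.  There are $(p(p+1)/2)^L$ pairs of nonnegative integers below $p^L$ whose
addition never carries.  So the number of such pairs below $r$ has order $r^\theta$,
where
\[
\theta:=\log_p\frac{p(p+1)}2\ge\log_23>\frac32.
\]
If each pair satisfied $mu+nv\equiv0\pmod{q-1}$ with probability $1/(q-1)$, then
for $g\le q^{1/3}$ the expected number of suitable relations would be at least of
order $q^{2\theta/3-1}$, which tends to infinity.  This suggests that
Theorem~\ref{gen} excludes every binomial with $g\le q^{1/3}$, unless its exponents
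have a special structure in base $p$, as those of the Mathieu binomials do.

We therefore ask whether $q=O_p(g^3)$ holds for every permutation binomial which is
not a Mathieu binomial.  A positive answer would lower the exponent in
Theorem~\ref{NR} from $4$ to $3$ in each characteristic.  It would also be the
correct extension of Theorem~\ref{MZ} to all finite fields, since by
Theorem~\ref{intro3} no smaller power of $g$ will do.


\begin{thebibliography}{99}

\bibitem{ABK}
M.~Ayad, K.~Belghaba and O.~Kihel,
\emph{On permutation binomials over finite fields},
Bull. Aust. Math. Soc. \textbf{89} (2014), 112--124.

\bibitem{BEW}
B.~C. Berndt, R.~J. Evans and K.~S. Williams,
\emph{Gauss and Jacobi Sums}, Wiley, New York, 1998.

\bibitem{BCL}
L.~Budaghyan, C.~Carlet and G.~Leander,
\emph{Two classes of quadratic APN binomials inequivalent to power functions},
IEEE Trans. Inform. Theory \textbf{54} (2008), 4218--4229.

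\bibitem{F}
X.~Fan,
\emph{A complete classification of permutation binomials of the form
$X^r(X^{q-1}+a)$ over finite fields}, arXiv:2609.20354.

\bibitem{H}
C.~Hermite,
\emph{Sur les fonctions de sept lettres},
C. R. Acad. Sci. Paris \textbf{57} (1863), 750--757.

\bibitem{KLLS}
D.~J. Katz, P.~Langevin, S.~Lee and Y.~Sapozhnikov,
\emph{The $p$-adic valuations of Weil sums of binomials},
J. Number Theory \textbf{181} (2017), 1--26.

\bibitem{MZ}
A.~M. Masuda and M.~E. Zieve,
\emph{Permutation binomials over finite fields},
Trans. Amer. Math. Soc. \textbf{361} (2009), 4169--4180.

\bibitem{M}
\'E.~Mathieu,
\emph{M\'emoire sur l'\'etude des fonctions de plusieurs quantit\'es},
J. Math. Pures Appl. (2) \textbf{6} (1861), 241--323.

\bibitem{NPYY}
J.~Ni, X.~Pang, J.~Yu and P.~Yuan,
\emph{Permutation binomials of the form $X^r(X^{q-1}+a)$ over finite fields},
arXiv:2609.28595.

\bibitem{NR}
H.~Niederreiter and K.~H. Robinson,
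\emph{Complete mappings of finite fields},
J. Austral. Math. Soc. Ser. A \textbf{33} (1982), 197--212.

\bibitem{TF1}
Z.~Tang and X.~Fan,
\emph{A complete classification of permutation binomials of the form
$X^r(X^{2(q-1)}+a)$ over finite fields}, arXiv:2611.14162.

\bibitem{TF2}
Z.~Tang and X.~Fan,
\emph{Wendt's determinant and finiteness of prime characteristics for
permutation binomials}, arXiv:2610.18584.

\bibitem{T}
G.~Turnwald,
\emph{Permutation polynomials of binomial type},
Contributions to General Algebra \textbf{6} (1988), 281--286.

\bibitem{W}
D.~Wan,
\emph{Permutation polynomials over finite fields},
Acta Math. Sinica (N.S.) \textbf{3} (1987), 1--5.

\bibitem{ZKW}
Z.~Zha, G.~M. Kyureghyan and X.~Wang,
\emph{Perfect nonlinear binomials and their semifields},
Finite Fields Appl. \textbf{15} (2009), 125--133.

\end{thebibliography}

\end{document}
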